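\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}
\def\E{{\mathbb E}}\def\P{{\mathbb P}}
\def\CM{{\mathcal{CM}}}\def\cN{{\mathcal N}}\def\cS{{\mathcal S}}\def\cC{{\mathcal C}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Density-constrained optimal transport in degenerate media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dynamic optimal transport under a rapidly oscillating upper bound $h$ on the density. We prove $\Gamma$-convergence for every stationary ergodic $h$ with finite mean, with no assumption on the connectedness or regularity of the medium. The limit is in general a multiphase transport cost, and we characterize when it reduces to the cell formula of Gladbach and Kopfer. The moment condition is optimal: in every dimension $d\geq2$, homogenization fails for a periodic $h$ in weak $L^1$. In dimension one no condition is needed.
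\end{abstract}

\section{Introduction}

Upper bounds on the density are a basic model of congestion in optimal transport. In the dynamic formulation of Benamou and Brenier \cite{BB} they were studied in \cite{BJO,CMS}. A bound that oscillates on a small scale describes a porous medium, and one asks for the effective cost of transport through it.

Let $X$ be $\R^d$ or $\T^d=\R^d/\Z^d$, and let $Q=(0,1)\times X$. We denote by $\CM_+(X)$ the narrowly continuous curves $\rho=(\rho_t)_{t\in[0,1]}$ of finite nonnegative measures with constant mass. We write $\rho^\eps\to\rho$ if $\rho_t^\eps\to\rho_t$ narrowly for every $t$. For a measurable $g:X\to[0,\infty]$ let
\begin{equation}
E_g(\rho)\coloneqq\inf\left\{\int_0^1\!\!\int_X|v_t|^2\,d\rho_t\,dt\,:\,\partial_t\rho+\dv(v\rho)=0\text{ in }\mathcal D'(Q)\right\}
\end{equation}
if $\rho_t(A)\leq\int_Ag\,dx$ for all $t$ and all open $A$, and $E_g(\rho)\coloneqq\infty$ otherwise. On any open set where $g$ is locally integrable, the constraint means $\rho_t\leq g\,dx$.

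Gladbach and Kopfer \cite[Theorem 1.2]{GK} proved that $E_{h(\cdot/\eps)}$ $\Gamma$-converges on $\T^d$ to an integral functional given by a cell formula. They assume that $h$ is periodic, that $\{h>0\}\subset\R^d$ is a connected open set with Lipschitz boundary, and that $h$ is bounded from above and away from zero on this set. They also point out that their limit can be wrong for disconnected media.

We replace all of these assumptions by stationarity, ergodicity and integrability. We then determine when their formula is the limit, and show that integrability cannot be weakened.

\subsection{Homogenization of integrable constraints}

Let $(\Omega,\mathcal F,\P)$ be a countably generated probability space with a jointly measurable, measure-preserving, ergodic action $(\tau_x)_{x\in\R^d}$. For a function $g$ on $\Omega$ we write $g_\eps(x)\coloneqq g(\tau_{x/\eps}\omega)$. The \emph{periodic case} is $\Omega=\T^d$, $\tau_x\omega=\omega+x$. We allow $X=\T^d$ only in this case, and then $1/\eps\in\N$.

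Let $h\geq0$ be measurable on $\Omega$ with $\bar h\coloneqq\E h\in(0,\infty)$. Put
\[
\av g\coloneqq\E[hg],\qquad H\coloneqq L^2(\Omega,h\P).
\]
Let $\cS$ consist of the bounded measurable $\varphi$ for which $x\mapsto\varphi(\tau_x\omega)$ is $C^1$, with gradient bounded uniformly in $\omega$. The gradient at $x=0$ is $D\varphi(\omega)$. For $z\in H^d$ and $g\in H$ we write $\dv_hz=g$ if $\av{z\cdot D\varphi}=-\av{g\varphi}$ for all $\varphi\in\cS$. A microstructure consists of a saturation $\theta$ and a flux $w$, both relative to $h$. The admissible ones and their cost are
\[
\cC\coloneqq\{(\theta,w)\in H\times H^d:0\leq\theta\leq1,\ \dv_hw=0\},\qquad J(\theta,w)\coloneqq\Big\langle\frac{|w|^2}{\theta}\Big\rangle,
\]
with $0/0=0$. The parts of the medium that cannot exchange mass, which we call \emph{phases}, are recorded by
\begin{equation}
\cN\coloneqq\{a\in H:\text{there are }\varphi_n\in\cS\text{ with }\varphi_n\to a\text{ and }D\varphi_n\to0\text{ in }H\}.
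\end{equation}

A \emph{lift} of $\rho\in\CM_+(X)$ is a map $(\theta,w)\in L^2(Q;H\times H^d)$ with values in $\cC$ such that $\rho_t=\av{\theta(t,\cdot)}\,dx$ for almost every $t$ and
\begin{equation}\label{eq:phase}
\partial_t\av{a\theta}+\dv\av{aw}=0\quad\text{in }\mathcal D'(Q)\text{ for every }a\in\cN.
\end{equation}
Thus every phase obeys its own continuity equation. The effective cost is
\begin{equation}
E_{\eff}(\rho)\coloneqq\inf\left\{\int_QJ(\theta,w)\,dx\,dt:(\theta,w)\text{ is a lift of }\rho\right\}.
\end{equation}

\begin{thm}\label{thm:main}
Let $0<\E h<\infty$. Almost surely, $E_{h_\eps}$ $\Gamma$-converges to $E_{\eff}$ on $\CM_+(X)$ as $\eps\to0$, that is:
\begin{itemize}
\item[] \emph{(lower bound)} $\liminf_{\eps\to0}E_{h_\eps}(\rho^\eps)\geq E_{\eff}(\rho)$ whenever $\rho^\eps\to\rho$;
\item[] \emph{(upper bound)} if $E_{\eff}(\rho)<\infty$, there are curves $\rho^\eps\to\rho$ of the same mass as $\rho$ with $\limsup_{\eps\to0}E_{h_\eps}(\rho^\eps)\leq E_{\eff}(\rho)$.
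\end{itemize}
\end{thm}

In the periodic case, changing $\omega$ translates $h_\eps$ by $O(\eps)$. The theorem then holds for every $\omega$, and so it applies to $h(x/\eps)$ for every nonzero $h\geq0$ in $L^1(\T^d)$.

\subsection{The cell formula}

With $\nu=h\theta$ and $W=hw$, the energy density of \cite{GK} reads
\[
f_{\hom}(m,U)\coloneqq\inf\{J(\theta,w):(\theta,w)\in\cC,\ \av\theta=m,\ \av w=U\}.
\]
Their limit $E_{\hom}(\rho)$ is the infimum of $\int_Qf_{\hom}(m,U)\,dx\,dt$ over all $U\in L^1(Q;\R^d)$ with $\partial_tm+\dv U=0$. Here $\rho_t=m(t,\cdot)\,dx$, and $E_{\hom}(\rho)=\infty$ if there is no such density. We compare $f_{\hom}$ with the problem in which mass and flux are shared among the phases in proportion to their size:
\[
f_{\eq}(m,U)\coloneqq\inf\Big\{J(\theta,w):(\theta,w)\in\cC,\ \big(\av{a\theta},\av{aw}\big)=\tfrac{\av a}{\bar h}(m,U)\text{ for all }a\in\cN\Big\}.
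\]

\begin{thm}\label{thm:cell}
Let $0<\E h<\infty$. Then $E_{\eff}\geq E_{\hom}$, and
\[
E_{\eff}=E_{\hom}\quad\text{if and only if}\quad f_{\eq}=f_{\hom}.
\]
Equality holds in particular if, almost surely, $\{x:h(\tau_x\omega)>0\}$ agrees up to a null set with a connected open set on which $1/h(\tau_x\omega)$ is locally integrable. In the periodic case connectedness in $\T^d$ suffices.
\end{thm}

This contains \cite[Theorem 1.2]{GK}. It also covers pores with arbitrarily rough boundary, and the case where $h$ is the indicator of the unbounded cluster of a supercritical Poisson Boolean model of open unit balls.

\subsection{Non-integrable constraints}

Since $E_g$ makes sense for every measurable $g$, one may hope for homogenization with no hypothesis at all. This is false for $d\geq2$, even in the periodic case.

\begin{thm}\label{thm:counter}
Let $d\geq2$, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\Phi(\lambda)/\lambda\to0$ as $\lambda\to\infty$. There is a measurable $h:\T^d\to\{0\}\cup[1,\infty)$ such that
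\begin{enumerate}
\item[(i)] $\int_{\T^d}\Phi(h)\,dx<\infty$ and $\sup_{\lambda>0}\lambda\,|\{h>\lambda\}|<\infty$;
\item[(ii)] $\{h>0\}$ is open and connected in $\T^d$, and $h\geq1$ everywhere if $d\geq3$;
\item[(iii)] $E_{h(N\cdot)}$ has no $\Gamma$-limit as $N\to\infty$ in $\N$, on either $\R^d$ or $\T^d$.
\end{enumerate}
\end{thm}

For $d\geq3$ the only assumption of \cite{GK} that this $h$ violates is boundedness.

In dimension one the hope is justified. Let $h:\Omega\to[0,\infty]$ have $\E h=\infty$. We redefine $h(\omega)\coloneqq\infty$ whenever $x\mapsto h(\tau_x\omega)$ is integrable on no neighborhood of $0$. This does not change $E_{h_\eps}$. If now $h=\infty$ almost surely, there is no constraint and nothing to prove. Otherwise define the mobility $F$ by
\[
m_k\coloneqq\E[h\wedge k],\qquad F(m_k)\coloneqq\E\Big[\frac1{h\wedge k}\Big]^{-1}\quad(k>0),\qquad F(0)\coloneqq0 .
\]
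Note that $k\mapsto m_k$ is an increasing homeomorphism of $(0,\infty)$.

\begin{thm}\label{thm:1d}
In this situation $E_{h_\eps}$ almost surely $\Gamma$-converges to
\[
E_1(\rho)\coloneqq\inf\left\{\int_Q\frac{U^2}{F(m)}\,dx\,dt:U\in L^1(Q),\ \partial_t\rho+\partial_xU=0\right\},
\]
where $m$ is the density of the absolutely continuous part of $\rho_t\,dt$.
\end{thm}

Hence every stationary ergodic constraint homogenizes when $d=1$, while for $d\geq2$ the first moment is the exact threshold among moment conditions. We do not address rates, gradient flows, or the membrane limit of \cite{GK}.

Homogenization of dynamic transport is also known on connected periodic graphs \cite{GKMP}, and on stationary random graphs with uniform bounds on holes, degrees and detours \cite{GK2}. Rates for coercive periodic Lagrangians are given in \cite{DEHZ}. None of these results covers degenerate continuum constraints.

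Our lower bound uses two-scale convergence \cite{Ng,Al}, in the form developed for random measures by Zhikov and Piatnitski \cite{ZP}. The condition that $\cN$ contain only constants is Zhikov's connectedness of a measure \cite{Zh}, and Lemma \ref{lma:phases}(ii) is a version of his approximation argument. Multiphase limits are familiar for elliptic energies \cite{BCP}, as are the effects of thin, highly conducting fibres \cite{BeBo}, which we exploit in Theorem \ref{thm:counter}.

The main difference from \cite{GK} is in the upper bound. There the continuity equation is restored by solving a Neumann problem, which requires a Poincar\'e inequality. We solve it only up to an error that is small in $L^1$, and then discard the trajectories on which mass is created or lost. Discarding mass can neither violate the constraint nor raise the cost. This step rests on the representation of solutions with sources along characteristics, cf.\ \cite{Ma,BCF}.

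Sections \ref{sec:phases} and \ref{sec:sources} contain the two tools. Theorems \ref{thm:main}, \ref{thm:cell}, \ref{thm:counter} and \ref{thm:1d} are proved in Sections \ref{sec:hom}, \ref{sec:cell}, \ref{sec:spiral} and \ref{sec:1d} respectively.

\section{Phases}\label{sec:phases}

We use the ergodic theorem in the following form \cite[Chapter 7]{JKO}: for $g\in L^1(\P)$, almost surely
\begin{equation}\label{eq:ergodic}
g_\eps\rightharpoonup\E g\quad\text{weakly in }L^1_{\loc}\text{ as }\eps\to0 .
\end{equation}
Let $\mathcal G$ be the closure of $\{(\varphi,D\varphi):\varphi\in\cS\}$ in the separable space $H\times H^d$. Then $a\in\cN$ if and only if $(a,0)\in\mathcal G$.

\begin{lma}\label{lma:phases}
\begin{enumerate}
\item[(i)] $\cN$ is a closed subspace containing the constants. Its elements with values in $[0,1]$ span a dense subspace of $\cN$.
\item[(ii)] The functions of the form $\dv_hz$ are a dense subspace of $\cN^\perp$.
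\item[(iii)] If $\dv_hz=g$, then almost surely $\eps\dv(hz)_\eps=(hg)_\eps$ in distributions for all $\eps$.
\item[(iv)] For $a\in\cN$ there are $\varphi_n\in\cS$ such that almost surely, for every fixed $\eps$,
\[
\big(h|\varphi_n-a|^2+h|D\varphi_n|^2\big)_\eps\to0\quad\text{in }L^1_{\loc}\text{ as }n\to\infty.
\]
\end{enumerate}
\end{lma}

\begin{proof}
(i) The first claim is clear. By the chain rule, $\cN$ is stable under composition with $C^1$ functions with bounded derivative. Being closed, it is stable under truncation, which gives the second claim.

(ii) We have $\mathcal G^\perp=\{(g,z):\dv_hz=g\}$. So $(a,0)\in\mathcal G=\mathcal G^{\perp\perp}$ if and only if $a$ is orthogonal to every $\dv_hz$.

(iii) For $\eta\in C_c^\infty(\R^d)$ and bounded measurable $b$, test with $\varphi(\omega)=\int\eta(y)b(\tau_{-y}\omega)\,dy\in\cS$. By stationarity,
\[
\E\Big[b\int\big(\nabla\eta(y)\cdot(hz)(\tau_y\omega)+\eta(y)(hg)(\tau_y\omega)\big)\,dy\Big]=0 .
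\]
So the inner integral vanishes almost surely. A countable dense set of $\eta$ gives the claim for $\eps=1$, and scaling gives the rest.

(iv) Choose $\varphi_n$ with $\sum_n\av{|\varphi_n-a|^2+|D\varphi_n|^2}<\infty$. By Fubini's theorem, almost every realization of $h\sum_n(|\varphi_n-a|^2+|D\varphi_n|^2)$ is locally integrable.
\end{proof}

\section{Removing sources}\label{sec:sources}

A nonnegative solution of the continuity equation with integrable flux has a narrowly continuous representative of constant mass \cite[Lemma 8.1.2]{AGS}. We always use this representative.

\begin{lma}\label{lma:prune}
Let $\sigma\geq0$, $V$ and $r$ be continuous from $[0,1]$ to $L^1(X)$ and supported in a fixed compact set. Suppose that $\partial_t\sigma+\dv V=r$ and $\int_Q|V|^2/\sigma<\infty$. Then there is $\rho\in\CM_+(X)$ with $\partial_t\rho+\dv(\frac V\sigma\rho)=0$ such that, for all $t$,
\[
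\rho_t\leq\sigma_t\,dx,\qquad\int_X\sigma_t\,dx-\rho_t(X)\leq\|r\|_{L^1(Q)}.
\]
In particular, the action of $\rho$ is at most $\int_Q|V|^2/\sigma$.
\end{lma}

\begin{proof}
Let $\eta_\delta$ be a mollifier in space and $\gamma>0$ a smooth integrable function. Put $\sigma^\delta=\sigma*\eta_\delta+\delta\gamma$, $V^\delta=V*\eta_\delta$ and $r^\delta=r*\eta_\delta$. The field $V^\delta/\sigma^\delta$ is continuous in $t$, smooth in $x$ and compactly supported. Let $Y_t$ be its flow. The function $m_t=(\sigma^\delta_t\circ Y_t)\det\nabla Y_t>0$ satisfies $\partial_tm_t=(r_t^\delta\circ Y_t)\det\nabla Y_t$. Define
\[
m_*(x)\coloneqq\min_{t\in[0,1]}m_t(x),\qquad u^\delta_t\coloneqq\frac{m_*}{m_t}\circ Y_t^{-1}\in[0,1].
\]
Then $u_t^\delta\sigma_t^\delta\,dx=(Y_t)_\#(m_*\,dx)$, so $\partial_t(u^\delta\sigma^\delta)+\dv(u^\delta V^\delta)=0$. Moreover
\[
\int_X(1-u_t^\delta)\sigma^\delta_t\,dx=\int_X(m_t-m_*)\,dx\leq\int_Q|\partial_sm_s|\,dx\,ds\leq\|r\|_{L^1(Q)}.
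\]
Along a subsequence $u^\delta\to u$ weakly-$*$ in $L^\infty(Q)$, while $(\sigma^\delta,V^\delta)\to(\sigma,V)$ in $L^1(Q)$. Hence $\rho=u\sigma$ solves the continuity equation with flux $uV$. The two inequalities hold for almost every $t$, and by continuity for all $t$.
\end{proof}

\section{Homogenization}\label{sec:hom}

We prove Theorem \ref{thm:main}. In both parts the exceptional set of $\omega$ is fixed before the curves are given. For a function $\Psi(t,x,\omega)$ we write $\Psi_\eps(t,x)=\Psi(t,x,\tau_{x/\eps}\omega)$.

\begin{proof}[Proof of the lower bound]
Choose a countable dense set $\cN_0\subset\cN$ of bounded functions, and a countable $\cS_0\subset\cS$ whose pairs $(\varphi,D\varphi)$ are dense in $\mathcal G$. Let $\mathcal A$ be a countable family of bounded functions, closed under products. We require it to contain $\cN_0$, the components of $(\varphi,D\varphi)$ for $\varphi\in\cS_0$, and the indicators of an algebra generating $\mathcal F$. Fix $\omega$ such that \eqref{eq:ergodic} holds for $hg$ with $g\in\mathcal A$, and Lemma \ref{lma:phases}(iv) holds for all $a\in\cN_0$.

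Let $\rho^\eps\to\rho$. We may pass to a subsequence that realizes the lower limit and has bounded energy. Write $\rho^\eps=\theta^\eps h_\eps$ with $0\leq\theta^\eps\leq1$, and choose fluxes $w^\eps h_\eps$ with
\[
\int_Q\frac{|w^\eps|^2}{\theta^\eps}h_\eps\leq E_{h_\eps}(\rho^\eps)+\eps .
\]
Then $\int_Q(|\theta^\eps|^2+|w^\eps|^2)h_\eps\leq C$.

\emph{Step 1: Two-scale limit.} Let $\mathcal T$ be the span of the products $\psi g$ with $\psi\in C_c(Q)$ and $g\in\mathcal A$. It is an algebra and is dense in $L^2(Q;H)$. For $\Psi\in\mathcal T$ we have $\int_Q\Psi_\eps h_\eps\to\int_Q\av\Psi$. Applying this to $\Psi^2$ gives
\[
\limsup_{\eps\to0}\Big|\int_Q(\theta^\eps,w^\eps)\Psi_\eps h_\eps\Big|\leq C\|\Psi\|_{L^2(Q;H)} .
\]
A diagonal argument and the Riesz theorem give a subsequence and $(\theta,w)\in L^2(Q;H\times H^d)$ with
\[
\int_Q(\theta^\eps,w^\eps)\Psi_\eps h_\eps\to\int_Q\av{(\theta,w)\Psi}\qquad\text{for all }\Psi\in\mathcal T .
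\]
Taking $\Psi=\psi\1_B$ with $\psi\geq0$ shows $0\leq\theta\leq1$. Taking $\Psi=\psi$ shows $\rho_t=\av{\theta(t,\cdot)}\,dx$ for almost every $t$.

\emph{Step 2: The limit is a lift.} Test the continuity equation with $\psi\varphi_\eps$, where $\psi\in C_c^\infty(Q)$ and $\varphi\in\cS$:
\begin{equation}\label{eq:test}
\int_Q\varphi_\eps(\theta^\eps\partial_t\psi+w^\eps\cdot\nabla\psi)h_\eps+\frac1\eps\int_Q\psi\,w^\eps\cdot(D\varphi)_\eps h_\eps=0 .
\end{equation}
For $\varphi\in\cS_0$, multiply by $\eps$ and let $\eps\to0$. This gives $\int_Q\psi\av{w\cdot D\varphi}=0$, so $\dv_hw=0$ almost everywhere in $Q$.

For $a\in\cN_0$, insert the functions $\varphi_n$ of Lemma \ref{lma:phases}(iv) in \eqref{eq:test} and let $n\to\infty$ with $\eps$ fixed. We obtain
\[
\int_Qa_\eps(\theta^\eps\partial_t\psi+w^\eps\cdot\nabla\psi)h_\eps=0 .
\]
Letting $\eps\to0$ proves \eqref{eq:phase} for $a\in\cN_0$, and by density for $a\in\cN$.

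\emph{Step 3: The energy.} For $\Psi\in\mathcal T^d$ we have $|w^\eps|^2/\theta^\eps\geq2\Psi_\eps\cdot w^\eps-|\Psi_\eps|^2\theta^\eps$. Therefore
\[
\liminf_{\eps\to0}E_{h_\eps}(\rho^\eps)\geq\int_Q\av{2\Psi\cdot w-|\Psi|^2\theta}.
\]
Since $\theta\leq1$, this extends to all $\Psi\in L^2(Q;H^d)$. For $\Psi=w/(\theta+\delta)$ the right side is at least $\int_Q\av{|w|^2/(\theta+\delta)}$. Letting $\delta\downarrow0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound]
We fix the following objects; the bases may be finite or empty.
\begin{itemize}
\item Increasing finite partitions generating $\mathcal F$, with conditional expectations $P_k$ with respect to $h\P$.
\item An orthonormal basis of $\{w\in H^d:\dv_hw=0\}$, with projections $\Pi_k$ onto the span of its first $k$ elements.
\item An orthonormal basis $(g_j)$ of $\cN^\perp$ with $g_j=\dv_hz_j$. It exists by Lemma \ref{lma:phases}(ii) and the Gram--Schmidt procedure.
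\end{itemize}
Let $\mathcal B$ be the rational span of the indicators of the atoms and of the components of all these functions. Fix $\omega$ such that Lemma \ref{lma:phases}(iii) holds for these vector fields, and \eqref{eq:ergodic} holds for $h|f|$ and $h\1_Bff'$ for all $f,f'\in\mathcal B$ and all atoms $B$. If $\Psi$ is a finite sum of elements of $\mathcal B$ with coefficients in $C_c([0,1]\times X)$, then
\begin{equation}\label{eq:L1}
\int_Q|\Psi_\eps|h_\eps\to\int_Q\av{|\Psi|}.
\end{equation}
To see this, approximate the coefficients uniformly by rational step functions.

Let $\mathsf d$ be the bounded Lipschitz distance, which metrizes narrow convergence. Let $E_{\eff}(\rho)<\infty$ and $\kappa>0$. We construct curves $\rho^\eps$ with
\begin{equation}\label{eq:goal}
\limsup_{\eps\to0}\sup_t\mathsf d(\rho_t^\eps,\rho_t)\leq5\kappa,\qquad\limsup_{\eps\to0}E_{h_\eps}(\rho^\eps)\leq E_{\eff}(\rho)+2\kappa .
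\end{equation}

\emph{Step 1: Smoothing.} Take a lift with action at most $E_{\eff}(\rho)+\kappa$. Reparametrize time by $t\mapsto\delta+(1-2\delta)t$, multiplying $w$ by $1-2\delta$, and mollify in $(t,x)$ at scale $\delta/2$. By convexity the action does not increase. For small $\delta$ we obtain a lift $(\theta,w)$ of a curve $\tilde\rho$ with $\sup_t\mathsf d(\tilde\rho_t,\rho_t)\leq\kappa$. It is a smooth map from $[0,1]\times X$ to $H\times H^d$ with values in $\cC$. By \eqref{eq:phase},
\[
R\coloneqq\partial_t\theta+\dv_xw\in\cN^\perp\quad\text{at every }(t,x).
\]
Since mass and action are finite, $\int_Q\av{|w|}<\infty$. Choose $\chi\in C_c^\infty(X;[0,1])$, with support $K$, and then $\lambda\in(0,1)$ such that
\[
\int_Q|\nabla\chi|\av{|w|}\leq\kappa,\qquad\sup_t\mathsf d\big((1-\lambda)\chi\tilde\rho_t+\lambda\bar h\1_K,\tilde\rho_t\big)\leq2\kappa .
\]

\emph{Step 2: An approximate solution.} Put
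\[
\theta_k=P_k\theta,\qquad w_k=\Pi_kw,\qquad R_k=\sum_{j\leq k}\av{Rg_j}g_j,\qquad Z_k=\sum_{j\leq k}\av{Rg_j}z_j,
\]
and define
\[
\sigma^\eps\coloneqq\big((1-\lambda)\chi\theta_k+\lambda\1_K\big)_\eps h_\eps,\qquad V^\eps\coloneqq(1-\lambda)\chi\,(w_k-\eps Z_k)_\eps h_\eps .
\]
Since $0\leq\theta_k\leq1$, we have $0\leq\sigma^\eps\leq h_\eps$. By Lemma \ref{lma:phases}(iii), $r^\eps\coloneqq\partial_t\sigma^\eps+\dv V^\eps$ equals
\[
(1-\lambda)\Big(\chi(\partial_t\theta_k+\dv_xw_k-R_k)+\nabla\chi\cdot w_k-\eps\dv_x(\chi Z_k)\Big)_\eps h_\eps .
\]
The projections commute with derivatives in $(t,x)$, and the derivatives of $w$ are again $\dv_h$-free. So as $k\to\infty$, the functions $\theta_k$, $w_k$, their first derivatives, and $R_k$ converge in $L^2([0,1]\times K;H)$ to their counterparts without index. By \eqref{eq:L1}, for large $k$,
\begin{equation}\label{eq:res}
\limsup_{\eps\to0}\|r^\eps\|_{L^1(Q)}\leq2\kappa .
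\end{equation}
On each atom of the $k$-th partition, $\theta_k$ is a continuous function of $(t,x)$ alone. Hence \eqref{eq:ergodic} gives
\[
\lim_{\eps\to0}\int_Q\frac{|V^\eps|^2}{\sigma^\eps}=\int_Q\Big\langle\frac{(1-\lambda)^2\chi^2|w_k|^2}{(1-\lambda)\chi\theta_k+\lambda}\Big\rangle .
\]
The denominator is at least $\lambda$. So as $k\to\infty$ the right side converges to the same expression in $(\theta,w)$, which is at most $\int_QJ(\theta,w)$. Fix $k$ so large that \eqref{eq:res} holds and the right side is at most $E_{\eff}(\rho)+2\kappa$.

Finally, $\av{\theta_k}=\av\theta$, and the coefficients of $\theta_k$ are uniformly continuous on $[0,1]\times K$. Therefore $\sigma_t^\eps\to(1-\lambda)\chi\tilde\rho_t+\lambda\bar h\1_K$ in $\mathsf d$, uniformly in $t$.

\emph{Step 3: Conclusion.} Lemma \ref{lma:prune} gives curves $\rho^\eps\leq\sigma^\eps\leq h_\eps$ that satisfy \eqref{eq:goal}. A diagonal argument in $\kappa$ yields a recovery sequence.

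It remains to correct its mass $M_\eps$, which tends to the mass $M$ of $\rho$. If $M_\eps\geq M$, multiply by $M/M_\eps$. Otherwise take a convex combination with the constant curve $h_\eps\1_B$, where $B\subset X$ is a fixed bounded set with $\bar h|B|>M$. The weight of this curve tends to zero, and neither operation raises the energy. Such a $B$ exists unless $X=\T^d$ and $M=\bar h$. In that case $\rho\equiv\bar h$, and we take $\rho^\eps\equiv h_\eps$.
\end{proof}

\section{The cell formula}\label{sec:cell}

The set $\cC$ is closed and convex, and $J(\theta,w)\geq\|w\|_H^2$ is convex and lower semicontinuous on it. Hence both cell problems have minimizers when they are finite, and $f_{\hom}\leq f_{\eq}$ are convex, lower semicontinuous and $2$-homogeneous in $U$. Replacing $\theta$ by $\theta+s(1-\theta)$ shows that $f_{\hom}$ is nonincreasing in $m\in[0,\bar h]$.

\begin{proof}[Proof of Theorem \ref{thm:cell}]
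Taking $a=1$ in \eqref{eq:phase} gives $E_{\hom}\leq E_{\eff}$.

\emph{Step 1: Sufficiency.} Let $f_{\eq}=f_{\hom}$, and let $(m,U)$ be a competitor for $E_{\hom}(\rho)$ with finite cost. The minimizers of the problem defining $f_{\eq}$ form a set-valued map with Borel graph. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} it has a universally measurable selection. Composing this selection with $(m,U)$ gives a lift of $\rho$ with action $\int_Qf_{\hom}(m,U)$.

\emph{Step 2: Necessity.} Let $E_{\eff}=E_{\hom}$ and $f_{\hom}(m,U)<\infty$. For $U=0$ the pair $(m/\bar h,0)$ shows $f_{\eq}(m,0)=0$. So let $U\neq0$, and hence $0<m\leq\bar h$. By homogeneity we may assume that $v=U/m$ has $|v|\leq1/10$. The following curve then fits in a chart of $\T^d$.

Use orthonormal coordinates with first axis along $v$, and let $\ell>0$ be small. For $t\in[0,\ell]$ let $\rho_t$ be uniform of mass $m\ell^d$ on $[0,b_t]\times[0,\ell]^{d-1}$, where $b_t$ grows affinely from $\ell m/\bar h$ to $\ell$. For $t\in[\ell,1]$ translate the resulting cube with velocity $v$. During the first stage the density lies in $[m,\bar h]$, and the flux is bounded and parallel to $U$. So $f_{\hom}$ stays bounded there, and
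\[
E_{\hom}(\rho)\leq\ell^d\big(f_{\hom}(m,U)+O(\ell)\big).
\]
By assumption $\rho$ has a lift $(\theta,w)$ whose action obeys the same bound. The lift vanishes outside the space-time support $\Sigma$ of $\rho$, and $|\Sigma|=\ell^d(1+O(\ell))$. Its average $(\theta^\ell,w^\ell)$ over $\Sigma$ lies in $\cC$, and Jensen's inequality gives $J(\theta^\ell,w^\ell)\leq f_{\hom}(m,U)+O(\ell)$.

Let $a\in\cN$ with $0\leq a\leq1$. The curve $\rho^a=\av{a\theta}\,dx$ solves the continuity equation with flux $\av{aw}$. For all $t$ it satisfies
\[
0\leq\rho_t^a\leq\rho_t,\qquad\rho_t^a\leq\av a\,dx,\qquad\rho_t-\rho_t^a\leq\av{1-a}\,dx .
\]
The initial box is saturated, with density $\bar h=\av a+\av{1-a}$. This forces $\rho^a_0=\av a\rho_0/\bar h$, so $\rho^a$ has mass $M_a=\av am\ell^d/\bar h$. Consequently
\[
\int_Q\av{a\theta}=M_a,\qquad\int_Q\av{aw}=\int x\,d(\rho_1^a-\rho_0^a)=M_a(v+O(\ell)).
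\]
Thus $(\av{a\theta^\ell},\av{aw^\ell})\to\av a(m,U)/\bar h$ as $\ell\to0$. By Lemma \ref{lma:phases}(i), any weak limit of $(\theta^\ell,w^\ell)$ is admissible for $f_{\eq}(m,U)$. Hence $f_{\eq}(m,U)\leq f_{\hom}(m,U)$.

\emph{Step 3: Connected media.} Let $O$ be the open set in the statement and let $a\in\cN$. By Lemma \ref{lma:phases}(iv) and the Cauchy--Schwarz inequality, the realizations of $\varphi_n$ converge to that of $a$ in $L^1_{\loc}(O)$, and their gradients tend to zero there. So the realization of $a$ is constant on $O$. By \eqref{eq:ergodic} for $ha$ and $h$, this constant is $\av a/\bar h$. Thus $\cN$ consists of the constants, and $f_{\eq}=f_{\hom}$. In the periodic case the same argument applies directly on $\T^d$.
\end{proof}

\begin{eg}\rm
Let $h\in L^1(\T^d)$ and $\{h>0\}=O_1\cup\dots\cup O_n$. Suppose that the $O_i$ are connected open sets with disjoint closures, on which $1/h$ is locally integrable. By Step 3 and smooth cutoffs, $\cN$ is spanned by the $\1_{O_i}$, and $\dv_hw=0$ if and only if $\dv_h(w\1_{O_i})=0$ for all $i$. If $E^i_{\hom}$ denotes the functional belonging to $h\1_{O_i}$, then
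\[
E_{\eff}(\rho)=\inf\Big\{\sum_iE^i_{\hom}(\rho^i):\rho^i\in\CM_+(X),\ \sum_i\rho^i=\rho\Big\}.
\]
For two straight tubes in $\T^3$ with directions $e_1$ and $e_2$, the flux $\av{w\1_{O_i}}$ is parallel to $e_i$. So $f_{\eq}(m,U)=\infty$ for all $U\neq0$. With $h=1$ on the tubes we have $f_{\hom}(\bar h,e_1)<\infty$, and therefore $E_{\eff}\neq E_{\hom}$.
\end{eg}

\section{The spiral constraint}\label{sec:spiral}

We prove Theorem \ref{thm:counter}. The medium consists of a background where $h=1$ and a thin tube that winds onto a closed zigzag curve. The tube contains ever longer channels where $h$ is large, each much harder to enter than the one before. At some scales, mass can enter a channel of macroscopic length and then travel in concentrated form. At other scales, all channels that can be entered are microscopically short.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: The geometry.} Write $\|s\|=\dist(s,\Z)$, and let $B'$ be the open unit ball of $\R^{d-1}$. Define
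\[
c(s)=se_1+\big(\|s\|+\tfrac34e^{-4s}\big)e_2,\qquad\Gamma=\{se_1+\|s\|e_2:s\in\R\}/\Z^d,\qquad\xi(x)=\dist(x_2-\|x_1\|,\Z).
\]
Let $\hat T\subset\T^d$ be the set of points $c(s)+e^{-4s}(0,y)$ with $s>0$ and $|y|<1/10$. At such a point $x_2-\|x_1\|\in e^{-4s}(0.65,0.85)$, so this parametrization is injective modulo $\Z^d$. Thus $s$ is a smooth function on the open set $\hat T$, with $\nabla s=e_1$.

We will choose $2=a_1<a_2<\dots$ and $1/20=u_1\geq u_2\geq\dots>0$ inductively. Let $u(s)$ be the continuous function that equals $u_1$ on $[0,a_1+1]$, equals $u_{n+1}$ on $[a_n+2,a_{n+1}+1]$, and is affine in between. Put
\[
r(s)=e^{-4s}u(s),\qquad G(s,y)=c(s)+r(s)(0,y).
\]
The tube $T$ and the channels $T_n$ are the images in $\T^d$ under $G$ of $(0,\infty)\times B'$ and $(a_n,a_{n+1}-1)\times B'$. The background is $P=\{0.65<x_2<0.85\}$ if $d=2$, and $P=\T^d$ if $d\geq3$. Set
\[
h=r(s)^{1-d}\ \text{ on }\bigcup_nT_n,\qquad h=1\ \text{ on the rest of }P\cup T,\qquad h=0\ \text{ elsewhere}.
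\]
The tube starts in $P$, so (ii) holds. On each channel, $G$ maps $ds\,dy$ to $h\,dx$. Since $r(s+s')\leq e^{-4s'}r(s)$, we have $|\{h>\lambda\}|\leq C/\lambda$. Moreover $h$ is locally bounded off $\Gamma$.

Let $\mu_0$ be the uniform measure of mass $m_0$ on the ball $B(\frac34e_2,\frac1{20})$. Let $\mu_n$ be the image in $\R^d$ under $G$ of the uniform measure of mass $m_0$ on $(a_n+\frac13,a_n+\frac23)\times\frac12B'$. We fix $m_0>0$ so small that both uniform densities are at most $1/2$.

Let $L=1/8$, $\delta=L/10$ and $M=m_0\delta^d$. Our test curve $\rho$ starts from $m_0\1_{[0,\delta]^d}$ and has four stages of duration $1/4$, in which each point moves at constant speed:
\begin{enumerate}
\item translate by $Le_1$;
\item rest;
\item move in direction $e_1$ onto the hyperplane $\{x_1=L+\delta\}$;
\item translate by $Le_1$.
\end{enumerate}

\emph{Step 2: The favourable scales.} Suppose that $a_k,u_k$ are chosen for $k\leq n$. This determines $T\cap\{s<a_n+1\}$. Choose a bounded smooth connected open set $O_n\subset\R^d$ that contains the supports of $\mu_0$ and $\mu_n$ and projects into $P\cup(T\cap\{s<a_n+1\})$. The Neumann problem on $O_n$ gives $W_n\in L^2(O_n;\R^d)$ with $\dv W_n=\mu_0-\mu_n$ in $\R^d$.

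Let $1/\eps\in80\N$ and $a_{n+1}=a_n+1/\eps+5$. For each $z\in\Z^d$ with $\eps z\in[0,\delta)^d$, place a parcel with density $\mu_0(x/\eps-z)$. We move the parcels as follows.

In stage 1 we translate them by $Le_1$ inside the background, at cost $4ML^2$. Their labels become $z'=z+Le_1/\eps$.

In stage 2 we interpolate linearly from $\mu_0(x/\eps-z')$ to $\mu_n(x/\eps-z')$, with total flux $4\eps\sum_{z'}W_n(x/\eps-z')$. At all times we add a static density $\eps$ on $\bigcup_{z'}\eps(z'+O_n)$. Stage 2 then costs at most $C_n\eps$, where $C_n$ depends only on $O_n$ and $W_n$.

In stages 3 and 4 each parcel slides along its own copy of $T_n$. We keep $y$ fixed and increase $s$ by $1/\eps$ times the displacement that $\rho$ prescribes for the point $\eps z'$. The channel is long enough, and different copies are disjoint. Since $|\partial_sG|\leq\sqrt2+Ce^{-4a_n}$, the cost is at most $4M(\sqrt2+Ce^{-4a_n})^2(\delta^2+L^2)$.

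The parcels and the static density are each bounded by $h_\eps/2$, so the constraint holds whatever the later choices are. We fix $\eps=\eps_n$ so small that $\eps_n(C_n+\operatorname{diam}O_n)\leq1/n$, which also fixes $a_{n+1}$. The resulting curves $\rho^n$ converge to $\rho$, and
\begin{equation}\label{eq:good}
\limsup_{n\to\infty}E_{h_{\eps_n}}(\rho^n)\leq4M(3L^2+2\delta^2)=3.02\cdot4ML^2 .
\end{equation}

\emph{Step 3: The choice of $u_{n+1}$.} Choose $\eps_n'\leq1/(na_{n+1})$ with $1/\eps_n'\in\N$, and put $\eta_n=e^{-4a_{n+1}}$. Let $\bar\chi_n:\T^d\to[0,1]$ be smooth, equal to $1$ on $\{\xi\leq\eta_n\}$, and supported in $\{\xi<2\eta_n\}$.

Fix a smooth nondecreasing $\pi$ with $\pi=0$ on $(-\infty,\frac14]$ and $\pi=1$ on $[\frac34,\infty)$. With $a_0=-1$, put
\[
\pi_n(s)=\pi(s-a_n-2)-\pi(s-a_{n+1}-2).
\]
Let $b_n$ be a smooth function on $\T^d$, supported in $\hat T$, with $0\leq b_n\leq s\pi_n(s)$ and with equality on the right at the points $c(s)+e^{-4s}(0,y)$, $|y|\leq1/15$. We define $b_0$ in the same way.

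We claim that for small $u_{n+1}$, and whatever the later choices are, there is a smooth $\zeta_n:\T^d\to[0,1]$ that equals $1$ near $\Gamma$ and on $T\cap\{s>a_n+2\}$, with
\begin{equation}\label{eq:cut}
\|\nabla(\zeta_nb_n)\|_{L^2(P\cup T)}\leq2^{-n},\qquad\|\nabla(\zeta_n\bar\chi_n)\|_{L^2(P\cup T)}\leq\eps_n'/n .
\end{equation}
If $d=2$, take $\zeta_n=1$. The supports of $b_n$ and $\bar\chi_n$ meet $P\cup T$ only in $T\cap\{s>a_n+2\}$, whose area is $O(u_{n+1})$.

If $d\geq3$, the compact set $\Gamma\cup c([a_n+2,\infty))\subset\T^d$ is a countable union of rectifiable curves. It therefore has zero $H^1$-capacity \cite[Section 4.7]{EG}. So there are smooth $\zeta_n$ with values in $[0,1]$, equal to $1$ near this set, and with arbitrarily small $H^1$-norm. We fix one satisfying \eqref{eq:cut} and then take $u_{n+1}$ small. This proves the claim.

We also require
\[
(a_{n+1}-a_n)\sup\{\Phi(\lambda)/\lambda:\lambda\geq u_{n+1}^{1-d}\}\leq2^{-n}.
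\]
Then the parts of the channels with $a_n+2\leq s\leq a_{n+1}+2$ contribute at most $|B'|2^{-n}$ to $\int\Phi(h)$, and (i) follows. This completes the induction.

Put $\chi_n=\zeta_n\bar\chi_n$ and $\psi_n=b_0+\sum_{k=1}^n\zeta_kb_k$. These smooth functions have the following properties.
\begin{enumerate}
\item[(a)] $\chi_n=1$ near $\Gamma$ and on $T_k$ for $k>n$, while $\chi_n=0$ on $T_k$ for $k\leq n$. Hence $\int_{\T^d}h|\nabla\chi_n|^2\leq(\eps_n'/n)^2$.
\item[(b)] $\nabla\psi_n=e_1$ on $T_k$ for $k\leq n$, and $\eps_n'\|\psi_n\|_\infty\to0$.
\item[(c)] $|e_1-\nabla\psi_n|\leq\Theta\coloneqq1+|\nabla b_0|+\sum_{k\geq1}|\nabla(\zeta_kb_k)|$, and $\Theta\in L^2(P\cup T)$.
\end{enumerate}

\emph{Step 4: The unfavourable scales.} Write $\eps=\eps_n'$, and let $\rho^n\to\rho$ have bounded energy. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there are measures $\Lambda_n$ on absolutely continuous paths with time marginals $\rho^n_t$ and
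\[
\int\!\!\int_0^1|\dot\gamma|^2\,dt\,d\Lambda_n\leq E_{h_\eps}(\rho^n)+1/n .
\]
For $\T^d$ this follows by an isometric embedding in $\R^{2d}$, and we measure displacements along lifts to $\R^d$. Since the marginals converge, all paths outside a set of measure $o(1)$ change their first coordinate by at least $L-\delta-o(1)$ in stage 1, and by at least $L-o(1)$ in stage 4.

Let $K=\T^d$ or $K=\overline{B(0,R)}$, respectively. In the second case the paths leaving $K$ have measure at most $C/R^2+o(1)$ for large $R$. We sort the paths in $K$ into three classes.

First consider the paths on which $\chi_n(\gamma_t/\eps)$ takes both values $0$ and $1$. By the Cauchy--Schwarz inequality and (a), their measure is at most
\[
\frac C\eps\Big(\int_K(h|\nabla\chi_n|^2)_\eps\,dx\Big)^{1/2}\leq\frac{C_K}n .
\]

Next consider the paths with $\chi_n(\gamma_t/\eps)<1$ for all $t$. For them $\gamma_t/\eps$ avoids $\Gamma$ and all $T_k$ with $k>n$. Let $A=\T^d\setminus(\Gamma\cup\bigcup_kT_k)$. Differentiate $x_1-\eps\psi_n(x/\eps)$ along such a path. By (b) and (c),
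\[
|(\gamma_1-\gamma_{3/4})\cdot e_1|\leq o(1)+\int_{3/4}^1(\Theta\1_A)_\eps(\gamma_t)\,|\dot\gamma_t|\,dt .
\]
The integral of the last term over these paths is at most
\begin{equation}\label{eq:small}
C\Big(\int_{3/4}^1\int_K(\Theta^2\1_A)_\eps\,d\rho_t^n\,dt\Big)^{1/2}.
\end{equation}
The measure $(\1_A)_\eps\rho^n_t$ has density at most $(\1_{P\cup T})_\eps$. For $t\geq3/4$ its mass tends to zero, because $\rho_t$ is concentrated on a hyperplane. The functions $(\Theta^2\1_{P\cup T})_\eps$ are equi-integrable on $K$ by (c). So \eqref{eq:small} tends to zero. As almost all of the mass must move by $L-o(1)$ in stage 4, this class has measure $o(1)$.

The remaining paths have $\chi_n(\gamma_t/\eps)>0$, and hence $\xi(\gamma_t/\eps)<2\eta_n$, for all $t$. Whenever the first coordinate of such a path crosses an interval $\eps[\frac j2,\frac{j+1}2]$, $j\in\Z$, the second changes by at least $\eps(\frac12-4\eta_n)$. So a change of $\Delta$ in the first coordinate requires length at least $(\sqrt2-o(1))(\Delta-\eps)$. Applying this to stages 1 and 4, and letting $R\to\infty$, we find
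\begin{equation}\label{eq:bad}
\liminf_{n\to\infty}E_{h_{\eps_n'}}(\rho^n)\geq8M\big((L-\delta)^2+L^2\big)=3.62\cdot4ML^2 .
\end{equation}
The value of a $\Gamma$-limit at $\rho$ would be bounded above by the right side of \eqref{eq:good} and below by that of \eqref{eq:bad}. This is impossible, which proves (iii).
\end{proof}

\section{One dimension}\label{sec:1d}

We prove Theorem \ref{thm:1d}. Only countably many applications of \eqref{eq:ergodic} and of Theorem \ref{thm:main} occur, so one exceptional set suffices.

\begin{proof}[Proof of the lower bound]
Let $\rho^\eps\to\rho$ have bounded energy, with almost optimal fluxes $V^\eps=v^\eps\rho^\eps$. Along a subsequence realizing the lower limit, $V^\eps\to V$ and $|v^\eps|^2\rho^\eps\to\Lambda$ vaguely on $Q$. Then $\partial_t\rho+\partial_xV=0$ and $\Lambda(Q)\leq\liminf E_{h_\eps}(\rho^\eps)$.

Let $q\geq0$ have $\E q=1$. Let $\alpha>0$ satisfy $q^2\leq\alpha$ on $\{h=\infty\}$ and $\beta\coloneqq\E[(q^2-\alpha)_+h]<\infty$. We have $\rho^\eps_t\leq h_\eps\,dx$ on the open set where $h_\eps$ is locally integrable, and $h_\eps=\infty$ elsewhere. Therefore
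\begin{equation}\label{eq:q}
q_\eps^2\rho_t^\eps\leq\alpha\rho_t^\eps+((q^2-\alpha)_+h)_\eps\,dx .
\end{equation}
By \eqref{eq:ergodic}, $p_\eps(x)=\int_0^x(q_\eps-1)$ tends to zero locally uniformly. Testing the continuity equation with $\psi p_\eps$, where $\psi\in C_c^\infty(Q)$, gives
\[
\int\psi(q_\eps-1)\,dV^\eps=-\int p_\eps(\partial_t\psi\,d\rho^\eps+\partial_x\psi\,dV^\eps)\to0 .
\]
To justify this test, lift to $\R$ if $X=\T$, and approximate $q_\eps$ by continuous functions in $L^1_{\loc}(dx+\int_0^1|V_t^\eps|\,dt)$. It belongs to this space by \eqref{eq:q}. The Cauchy--Schwarz inequality, \eqref{eq:q} and \eqref{eq:ergodic} now yield
\[
\Big|\int\psi\,dV\Big|^2\leq\int|\psi|\,d\Lambda\int|\psi|\,(\alpha\,d\rho+\beta\,dx\,dt).
\]
Hence, for bounded Borel sets $B\subset Q$,
\begin{equation}\label{eq:1d}
|V|(B)^2\leq\Lambda(B)\big(\alpha\rho(B)+\beta|B|\big).
\end{equation}

Suppose that $\E[1/h]=\infty$, so that $F\equiv0$. Take $q=c_j/((h\vee\frac1j)\wedge1)$, where the normalizing constants $c_j$ tend to zero. With $\alpha=c_j^2$ we have $\beta\leq c_j$. So $V=0$ and $E_1(\rho)=0$.

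Suppose that $\E[1/h]<\infty$. For rational $k$ take $q=F(m_k)/(h\wedge k)$ and $\alpha_k=F(m_k)^2/k^2\leq1$. A direct computation gives $\alpha_km_k+\beta_k=F(m_k)$. Since $\P(h<\infty)>0$, we have $\alpha_k^{-1/2}=\E[k/(h\wedge k)]\to\infty$ as $k\to\infty$. So \eqref{eq:1d} shows that $V$ vanishes on null sets, and $V=U\,dx\,dt$. Differentiating \eqref{eq:1d} gives, almost everywhere and for all rational $k$,
\[
U^2\leq\frac{d\Lambda}{dx\,dt}\big(F(m_k)+\alpha_k(m-m_k)\big).
\]
Letting $m_k\to m(t,x)$ and using the continuity of $F$, we obtain $\int_QU^2/F(m)\leq\Lambda(Q)$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $E_1(\rho)<\infty$, and let $\rho^\delta$ be a spatial mollification of $\rho$. Its density is at most $m_k$ for some $k\in\N$. Curves admissible for $h\wedge k$ are admissible for $h$. By Theorem \ref{thm:main} and a diagonal argument, it suffices to show that the functional $E_{\eff}$ belonging to $h\wedge k$ satisfies $E_{\eff}(\rho^\delta)\leq E_1(\rho)$.

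If $\E[1/h]=\infty$, then $\rho$ is constant in time, and $(\rho^\delta/m_k,0)$ is a lift with zero action.

Otherwise Theorem \ref{thm:cell} gives $E_{\eff}=E_{\hom}$ for $h\wedge k$. By Lemma \ref{lma:phases}(iii) and ergodicity, the admissible fluxes $(h\wedge k)w$ in the cell problem are exactly the constants. Hence, for $0<j\leq k$,
\[
f_{\hom}(m_j,U)=U^2\min\{\E[1/\nu]:0\leq\nu\leq h\wedge k,\ \E\nu=m_j\}=\frac{U^2}{F(m_j)}.
\]
Indeed $\nu_*=h\wedge j$ is optimal, because $1/\nu\geq1/\nu_*-(\nu-\nu_*)/j^2$ for every competitor $\nu$. Since $k$ is arbitrary, $U^2/F(m)$ is convex, and it is nonincreasing in $m$. Jensen's inequality now gives $E_{\hom}(\rho^\delta)\leq E_1(\rho)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Al} G. Allaire, Homogenization and two-scale convergence, \emph{SIAM J. Math. Anal.} 23 (1992).
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
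\bibitem{BeBo} M. Bellieud, G. Bouchitt\'e, Homogenization of elliptic problems in a fiber reinforced structure. Non local effects, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1998).
\bibitem{BB} J.-D. Benamou, Y. Brenier, A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem, \emph{Numer. Math.} 84 (2000).
\bibitem{BCP} A. Braides, V. Chiad\`o Piat, A. Piatnitski, A variational approach to double-porosity problems, \emph{Asymptot. Anal.} 39 (2004).
\bibitem{BCF} K. Bredies, M. Carioni, S. Fanzon, A superposition principle for the inhomogeneous continuity equation with Hellinger--Kantorovich-regular coefficients, arXiv:2007.06964.
\bibitem{BJO} G. Buttazzo, C. Jimenez, E. Oudet, An optimization problem for mass transportation with congested dynamics, \emph{SIAM J. Control Optim.} 48 (2009).
\bibitem{CMS} P. Cardaliaguet, A. R. M\'esz\'aros, F. Santambrogio, First order mean field games with density constraints: pressure equals price, \emph{SIAM J. Control Optim.} 54 (2016).
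\bibitem{DEHZ} Z. Ding, I. Ekren, Y. Han, A. Zitridis, Quantitative homogenization of convex Hamilton--Jacobi equations in the Wasserstein space, arXiv:2606.22103.
\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.
\bibitem{GK} P. Gladbach, E. Kopfer, Limits of density-constrained optimal transport, arXiv:1903.12104.
\bibitem{GK2} P. Gladbach, E. Kopfer, Stochastic homogenization of dynamical discrete optimal transport, arXiv:2411.04157.
\bibitem{GKMP} P. Gladbach, E. Kopfer, J. Maas, L. Portinale, Homogenisation of dynamical optimal transport on periodic graphs, \emph{Calc. Var. Partial Differential Equations} 62 (2023), 143.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.
\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
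\bibitem{Ma} S. Maniglia, Probabilistic representation and uniqueness results for measure-valued solutions of transport equations, \emph{J. Math. Pures Appl.} 87 (2007).
\bibitem{Ng} G. Nguetseng, A general convergence result for a functional related to the theory of homogenization, \emph{SIAM J. Math. Anal.} 20 (1989).
\bibitem{Zh} V. V. Zhikov, Connectedness and homogenization. Examples of fractal conductivity, \emph{Sb. Math.} 187 (1996), 1109--1147.
\bibitem{ZP} V. V. Zhikov, A. L. Piatnitski, Homogenization of random singular structures and random measures, \emph{Izv. Math.} 70 (2006), 19--67.
\end{thebibliography}

\end{document}
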